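\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\bC{\mathbb C}\def\bD{\mathbb D}\def\bN{\mathbb N}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fl{\mathfrak l}
\def\fn{\mathfrak n}\def\fu{\mathfrak u}\def\fv{\mathfrak v}\def\fz{\mathfrak z}
\def\la{\lambda}\def\ph{\varphi}\def\eps{\varepsilon}\def\de{\partial}
\def\lan{\langle}\def\ran{\rangle}\def\Pf{\operatorname{Pf}}

\title{Local solvability on Gelfand pairs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

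\begin{document}

\begin{abstract}
On a Riemannian symmetric space every nonzero invariant differential operator is locally solvable. This fails for general Gelfand pairs $(G,K)$, already on the Heisenberg group.

We characterize the locally solvable invariant operators for every Gelfand pair with $G$ a connected Lie group of polynomial growth. No assumption is made on the order, homogeneity or characteristics of the operator. The condition is that its symbol be slowly decreasing, in a sense close to that of Ehrenpreis, along certain lattices determined by the pair. For nilpotent pairs this reduces to a Diophantine inequality. For the strong Gelfand pairs $(M_n(\bR),SO_n)$, $n=3,4$, it reduces to an algebraic condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and $K$ a compact subgroup, and assume that $(G,K)$ is a Gelfand pair. The algebra $\bD(G/K)$ of invariant differential operators on $X=G/K$ is then commutative. Each of its elements $P$ has a \emph{symbol}, which assigns to a bounded spherical function its eigenvalue under $P$.

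If $G$ has polynomial growth, the Gelfand spectrum can be placed in a Euclidean space so that symbols become polynomials. One then wants to know how much of Euclidean Fourier analysis survives. Astengo, Di Blasio and Ricci have studied this question for the Schwartz space, in general in \cite{ADR1} and for the strong Gelfand pairs $(M_n(\bR),SO_n)$, $n=3,4$, in \cite{ADR2}. Here we consider it for the theorem of Malgrange and Ehrenpreis \cite{Ma,E}: \emph{can one tell from the symbol whether the equation $Pu=f$ is solvable?}

We call $P$ \emph{solvable} on an open set $W$ if $P\mathcal D'(W)\supset C_c^\infty(W)$, and \emph{locally solvable} if this holds for some neighbourhood $W$ of the base point $o$.

Helgason \cite{He} proved that all nonzero invariant operators on a Riemannian symmetric space are locally solvable, and Duflo \cite{D} did the same for bi-invariant operators on Lie groups. On the Heisenberg group the Folland--Stein operators \cite{FS} show that this does not extend to Gelfand pairs. Representation-theoretic conditions for homogeneous operators on nilpotent groups are given in \cite{R,CR}. M\"uller and Ricci \cite{MR1,MR2} settled the problem for large classes of second order operators on two-step groups, and found that the answer involves Diophantine conditions. Some classes of non-homogeneous operators on Heisenberg groups are treated in \cite{Go,MZ}. We know of no earlier criterion covering all invariant operators on general nilpotent pairs, or on non-symmetric compact ones.

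\medskip
To state our result we need some notation, which is justified in Section 2. Locally we may assume that the pair is \emph{standard}. By this we mean that $G=N\rtimes L$, with $N$ simply connected and nilpotent of step at most two, and $L\supset K$ compact and connected. Thus $X=N\times M$ with $M=L/K$.

The spherical functions in the Plancherel formula fall into finitely many \emph{series}. Each series has a continuous parameter $\ell$, in an open cone $O$, and a discrete parameter $\mu$, in a monoid $\Gamma$. The elements of $\Gamma$ are the highest weights of a compact connected group $U\subset L$ acting on $\bC[M]\otimes\bC[V]$, where $V$ is a unitary $U$-module. Each $\mu\in\Gamma$ has a highest weight function $f_\mu$ on $M\times V$, unique up to scalars. A \emph{peak} of $\mu$ is a point $(m,\zeta)$ where $|f_\mu(m,\zeta)|e^{-|\zeta|^2/2}$ is largest.

Write $p(\ell,\mu)$ for the symbol of $P$, fix a closed ball $O'\subset O$, and put
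\[
p^*(\mu)=\max_{\ell\in O'}|p(\ell,\mu)|\quad(\mu\in\Gamma),\qquad p^*(\mu)=+\infty\quad(\mu\notin\Gamma).
\]
Fix also $\rho\in\Gamma$ in the relative interior of the cone spanned by $\Gamma$. Finally, let $T$ be the maximal torus of $U$. For $x\in M$, let $\Lambda_x$ be the lattice of characters of $T$ that are trivial on the stabilizer $T_x$. Only finitely many lattices occur in this way.

We say that the symbol is \emph{slowly decreasing} if each series has the following property.
\begin{enumerate}
\item[(SD)] \emph{For every $x\in M$ there is $A>1$ such that
\[
\max\big\{p^*(\mu+\gamma):\gamma\in\Lambda_x,\ |\gamma|\le A\log\tau\big\}\ge\tau^{-A}
\]
whenever $\mu\in\Gamma$, $\tau\ge\max(|\mu|,A)$, and $\mu+\lceil\log\tau\rceil\rho$ has a peak $(m,\zeta)$ with $\operatorname{dist}(m,x)<1/A$.}
\end{enumerate}
The inequality has the form introduced by Ehrenpreis \cite{E} for convolution equations on $\bR^n$. The new feature is that the directions in which one may move depend on $\mu$, through the position of the peaks.

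\begin{theorem}\label{main}
Let $(G,K)$ be a Gelfand pair, with $G$ a connected Lie group of polynomial growth. For $P\in\bD(G/K)$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $P$ is locally solvable;
\item $P$ has a fundamental solution on a neighbourhood of $o$;
\item the symbol of $P$ is slowly decreasing.
\end{enumerate}
\end{theorem}

A small part of the proof also settles the semiglobal problem.

\begin{theorem}\label{semiglobal}
For a standard pair and $P\in\bD(G/K)$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $P$ is solvable on every bounded open set;
\item $P$ has a fundamental solution on every bounded neighbourhood of $o$;
\item there is $A$ such that $p^*(\mu)\ge(2+|\mu|)^{-A}$ for every series and every $\mu\in\Gamma$.
\end{enumerate}
For a nilpotent pair, that is for $L=K$, they are also equivalent to local solvability.
\end{theorem}

For instance, consider the Heisenberg group $H_n$ with $K$ the $n$-torus. An invariant operator is a polynomial $P(L_1,\dots,L_n,-i\de_t)$ in the partial sub-Laplacians and the central derivative. It is locally solvable if and only if, for some $A$, both signs and all $\alpha\in\bN^n$, the polynomial
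\[
\la\longmapsto P\big((2\alpha_1+1)\la,\dots,(2\alpha_n+1)\la,\pm\la\big)
\]
has a coefficient of modulus at least $(2+|\alpha|)^{-A}$. For real linear forms $P$ this is the condition of \cite{MR1}.

\medskip
The difficulty in Theorem \ref{main} is to decide in which discrete directions the transform of a function of small support behaves like an entire function. This must be done uniformly, although the distances of $\mu$ from the walls of $\Gamma$ may have unrelated sizes. We use no classification, and rely on three facts:
\begin{enumerate}[\rm(a)]
\item the squared modulus of a fixed highest weight function at a peak of $\mu$ is a product of powers of linear forms in $\mu$ (Section 3);
\item $f_\mu$ concentrates over a single orbit in $M$ of a subgroup of $U$, and multiplication by a highest weight function of this orbit approximately shifts $\mu$ (Proposition \ref{conc});
\item if a function of small support has a large coefficient at $\mu$, these shifts move $\mu$ away from the walls until the orbit is a torus (Lemma \ref{toral}).
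\end{enumerate}
The last step in (a) is the argument behind the Horn--Kapranov uniformization \cite{Ka,Hu}.

In Section 2 we construct the series. Sections 3 and 4 contain (a) and (b), which concern only the compact group $U$. We prove necessity of our conditions in Section 5 and sufficiency in Section 6. In Section 7 we make (SD) explicit for the pairs of \cite{ADR2}.

\section{The symbol of an invariant operator}

In this section we fix the setting. For general facts on Gelfand pairs, spherical varieties and semialgebraic sets we refer to \cite{W}, \cite{Ti} and \cite{BCR}.

\subsection{Reduction to standard pairs}
We may factor out the kernel of the action of $G$ on $X$. We may also replace $K$ by its identity component: this enlarges $\bD(G/K)$ and preserves the Gelfand property, which depends only on the Lie algebras \cite{V,Ry}. Vinberg's structure theorem (\cite{V}, \cite[Thm.~13.3.20]{W}, see also \cite{Y}) gives $\fg=\fn\rtimes\fl_1$. Here $\fn$ is nilpotent of step at most two, and $\fl_1\supset\fk$ is reductive and has the same orbits as $\fk$ in $\fn$.

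By polynomial growth $[\fl_1,\fl_1]$ is compact, so $[\fl_1,\fl_1]+\fk$ generates a compact group $L$. Hence $G$ is locally isomorphic to $G_1=N\rtimes(L\times\bR^b)$. The group $G_2=(N\times\bR^b)\rtimes L$, with $\bR^b$ central, also acts on $G_1/K=N\times\bR^b\times M$. Its factor $\bR^b$ acts by the right translations of $G_1$, whose generators lie in the commutative algebra $\bD(G_1/K)$. Therefore $\bD(G_1/K)\subset\bD(G_2/K)$. The isotropy representations coincide, so the two algebras have the same dimension in each order, and they are equal.

From now on the pair is standard, and $L$ and $K$ have the same orbits in $\fn$. We fix $L$-invariant metrics on $\fn$ and $M$, and denote by $\Delta\ge0$ the Laplacian of the product metric on $X$.

\subsection{Series of eigenfunctions}
Write $\fn=\fv\oplus\fz$ orthogonally, with $\fz=[\fn,\fn]$. For $\la\in\fz$ define $J_\la$ on $\fv$ by $\lan J_\la v,v'\ran=\lan\la,[v,v']\ran$. Its range $V_\la$ carries the complex structure $J_\la|J_\la|^{-1}$ and the Hermitian form with $(v|v)_\la=\frac12\lan|J_\la|v,v\ran$. Let $\cH_\la$ be the Fock space of $V_\la$. For $\ell=(\la,\omega)$, with $J_\la$ of maximal rank and $\omega\in\ker J_\la$, put
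\[
\Theta(\ell;v,z)=\lan\la,z\ran+\lan\omega,v\ran,\qquad e_\ell=e^{i\Theta-(v|v)_\la/2}.
\]
If $f$ is holomorphic on $V_\la$, the left-invariant field defined by $a\in\fv$ maps $e_\ell f$ to $e_\ell\big(\de_a-(v|a)_\la+i\lan\omega,a\ran\big)f$. So right translations on $e_\ell\cH_\la$ realize the Bargmann--Fock representation $\pi_\ell$ of $N$. The Plancherel measure of $N$ is a multiple of $\Pf(\la)\,d\la\,d\omega$, where $\Pf(\la)$ is the product of the eigenvalues $\la_j$ of $|J_\la|$ on the complex space $V_\la$.

The stabilizer $L_\ell$ satisfies $L=KL_\ell$. Hence it is transitive on $M$, and so is its identity component. By Mackey's theory, for each irreducible representation $\sigma$ of $L_\ell$, the representation of $G$ induced by $\pi_\ell\otimes\sigma$ is irreducible. Its space of $K$-fixed vectors is $(\cH_\la\otimes\sigma)^{K\cap L_\ell}$, and has dimension at most one. By Frobenius reciprocity,
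\begin{equation}\label{mf}
L^2(M)\otimes\cH_\la\ \text{ is multiplicity free under }L_\ell .
\end{equation}

Recall that a Nash function is an analytic semialgebraic function. For generic $\la$ choose a Nash orthonormal frame of $\ker J_\la$, homogeneous of degree zero. It gives coordinates in which $\ell\in\bR^d$ and $d\la\,d\omega=d\ell$. The pairs $(L_\ell,V_\la)$ are of finitely many types. By semialgebraic choice on the unit sphere, $\bR^d$ is, up to a null set, a finite disjoint union of connected open semialgebraic cones $O$, each with the following data:
\begin{itemize}
\item a compact connected group $U\subset L$ and a unitary $U$-module $V$;
\item a Nash map $\ell\mapsto g_\ell\in L$, homogeneous of degree $0$, such that $g_\ell Ug_\ell^{-1}$ is the identity component of $L_\ell$;
\item a Nash family of intertwining maps $E_\ell:\fv\to V$, homogeneous of degree $1/2$, which vanish on $\ker J_\la$ and are unitary from $V_\la$ onto $V$.
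\end{itemize}
These are the \emph{series}. If $N$ is trivial, $O$ is a point.

Fix a series. Let $\bC[M]$ be the algebra of $U$-finite functions on $M$, and put
\[
Y=M\times V,\qquad\cR=\bC[M]\otimes\bC[V],\qquad w(m,\zeta)=e^{-|\zeta|^2/2},\qquad\|f\|=\sup_Y|f|w .
\]
For $f\in\cR$ define a function on $X$, with supremum norm $\|f\|$, by
\[
u_{\ell,f}(v,z,m)=e^{i\Theta(\ell;v,z)}\,(fw)(g_\ell^{-1}m,E_\ell v).
\]

By \eqref{mf} the multiplicities of $U$ in $\cR$ are bounded. They are in fact at most one. Indeed $\cR$ is a domain, so two independent highest weight vectors of weight $\mu$ would give $n+1$ independent ones of weight $n\mu$. Thus $\cR=\bigoplus_{\mu\in\Gamma}\cR_\mu$, with $\cR_\mu$ irreducible of highest weight $\mu$.

It follows that $\cR$ is the coordinate ring of a smooth affine spherical variety $Y_\bC=M_\bC\times V$. In particular, the Borel subgroup of $U_\bC$ has a dense orbit, $\Gamma$ is finitely generated, and
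\[
\Gamma=\Lambda\cap\cC ,
\]
where $\Lambda$ and $\cC$ are the lattice and the convex cone generated by $\Gamma$. In its span $\fa$, the cone $\cC$ is defined by finitely many rational inequalities $\theta\ge0$. We call these linear forms $\theta$ the \emph{walls}.

Let $Y^\circ\subset Y$ be the dense open set where no highest weight function $f_\mu$ vanishes. We normalize by $f_\mu(y_0)=1$ at a fixed $y_0\in Y^\circ$. Then $f_\mu f_\nu=f_{\mu+\nu}$, and this defines rational functions $f_\gamma$ for all $\gamma\in\Lambda$. By multiplicity one, $f_\mu$ is homogeneous in $\zeta$. Its degree is linear in $\mu$.

\subsection{The symbol}
An operator $P\in\bD(G/K)$ is a sum of products of left-invariant operators on $N$ and differential operators on $M$. It commutes with $L_\ell$. Hence $Pu_{\ell,f}=u_{\ell,P_\ell f}$, where $P_\ell$ is a $U$-invariant differential operator on $\cR$ whose coefficients are Nash in $\ell$. So
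\[
Pu_{\ell,f}=p(\ell,\mu)\,u_{\ell,f},\qquad P^*u_{\ell,f}=\overline{p(\ell,\mu)}\,u_{\ell,f}\qquad(f\in\cR_\mu).
\]
Now $p(\ell,\mu)=(P_\ell f_\mu)(y_0)$, and near $y_0$ the function $\log f_\mu$ is linear in $\mu$. Therefore $\mu\mapsto p(\cdot,\mu)$ is a polynomial on $\fa$, with values in a finite-dimensional space $\cE$ of Nash functions on $O$. The maximum modulus on $O'$ is a norm on $\cE$, and for $\mu\in\Gamma$ the norm of $p(\cdot,\mu)$ is $p^*(\mu)$.

\medskip
We shall argue with sequences. Given $\tau_k\to\infty$, a quantity is \emph{moderate} if it is $O(\tau_k^A)$ for some $A$, and \emph{negligible} if it is $O(\tau_k^{-A})$ for all $A$. We usually omit the index $k$, pass freely to subsequences, and take $k$ large. We write $a\ll b$ for $a/b\to0$. Constants $C$ do not depend on $k$.

Condition (SD) fails at $x$ exactly when there is a \emph{degenerate sequence at $x$}. This is a sequence $(\mu,\tau)$ with $\mu\in\Gamma$ and $|\mu|\le\tau\to\infty$, such that:
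\begin{enumerate}
\item[(D1)] the weights $\mu+\lceil\log\tau\rceil\rho$ have peaks whose $M$-components tend to $x$;
\item[(D2)] for every $A$, the weights $\mu+\gamma$ with $\gamma\in\Lambda_x$ and $|\gamma|\le A\log\tau$ eventually all lie in $\Gamma$, and $p^*$ is uniformly negligible on them.
\end{enumerate}

\section{Maxima of highest weight functions}

Let $\eta_j$ be generators of $\Gamma$. For $\sigma=\sum t_j\eta_j$ with real $t_j\ge0$, put $|f_\sigma|=\prod|f_{\eta_j}|^{t_j}$. On $Y^\circ$, and hence on $Y$, this depends only on $\sigma$. So norms and peaks are defined for all $\sigma\in\cC$. Set
\[
h(\sigma)=\log\|f_\sigma\|,\qquad\delta(\sigma,y)=h(\sigma)-\log\big(|f_\sigma|w\big)(y)\in[0,\infty].
\]
As a supremum of affine functions indexed by $Y^\circ$, $h$ is convex and lower semicontinuous. By homogeneity in $\zeta$,
\begin{equation}\label{scaling}
\delta\big(t\sigma,(m,\sqrt t\,\zeta)\big)=t\,\delta\big(\sigma,(m,\zeta)\big)\qquad(t>0).
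\end{equation}
In this section we control the variation of $\delta$ with $\sigma$, uniformly up to the boundary of $\cC$.

\begin{lemma}\label{rational}
For each $\eta\in\Gamma$ there is a rational function $r_\eta$ on $\fa$ such that $|f_\eta(y)|^2=r_\eta(\sigma)$ whenever $\sigma\in\operatorname{int}\cC$ and $y$ is a peak of $\sigma$.
\end{lemma}

\begin{proof}
Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of $\cR_\eta$, of weights $\beta_1=\eta,\beta_2,\dots$. There are regular functions $\phi_i^\dagger$ on $M_\bC\times V^*$ with $\phi_i^\dagger\big(m,(\cdot|\zeta)\big)=\overline{\phi_i(m,\zeta)}$. We regard them as functions on $T^*Y_\bC$, through the $V^*$-component of a covector. For $Z\in\fu_\bC$ define $J_Z$ on $T^*Y_\bC$ by $J_Z(y,df(y))=(Zf)(y)$. Put $\mathbf J=\sum J_{Z_b}Z_b$, where $Z_b$ is an orthonormal basis of $i\fu$. The functions
\[
I_n=\sum_i(\mathbf J^n\phi_i)\,\phi_i^\dagger\qquad(n\ge0)
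\]
are regular and $U_\bC$-invariant on $T^*Y_\bC$. The rational $1$-form $d\log f_\sigma$ is linear in $\sigma$ and invariant under the Borel subgroup. Hence $I_n(y,d\log f_\sigma(y))$ does not depend on $y$, and it is a polynomial in $\sigma$.

We evaluate it at a peak $y=(m,\zeta)$ of $\sigma\in\operatorname{int}\cC$. Such a peak lies in $Y^\circ$. Since $y$ is critical in the directions of $V$, the $V^*$-component of the covector is $(\cdot|\zeta)$. Since it is critical along its $U$-orbit, $J_Z$ is purely imaginary for $Z\in\fu$. But $J_Z$ vanishes on positive root vectors, so it vanishes on negative ones too. On the Cartan subalgebra it equals $\sigma$. We conclude that
\[
\sum_i\lan\sigma,\beta_i\ran^n\,|\phi_i(y)|^2
\]
is a polynomial in $\sigma$ for every $n$. By Lagrange interpolation, so is $|\phi_1(y)|^2\prod_{i>1}\lan\sigma,\eta-\beta_i\ran$. Finally $\sigma-t\eta$ is dominant for small $t>0$, whence $\lan\sigma,\eta-\beta_i\ran\ge t\lan\eta,\eta-\beta_i\ran>0$ for $i>1$.
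\end{proof}

\begin{proposition}\label{harnack}
There is $C_0$ such that, whenever $\sigma\pm\eps\in\cC$ and $y\in Y$,
\[
\delta(\sigma+\eps,y)\le2\,\delta(\sigma,y)+C_0|\eps| .
\]
\end{proposition}

\begin{proof}
A peak $y$ of $\sigma\in\operatorname{int}\cC$ provides the subgradient $\eta\mapsto\log|f_\eta(y)|$ of $h$ at $\sigma$. By Lemma \ref{rational} it depends smoothly on $\sigma$. So $h$ is smooth in the interior, with $\de_\eta h=\frac12\log r_\eta$. In particular
\begin{equation}\label{closed}
\de_{\eta'}\log r_\eta=\de_\eta\log r_{\eta'} .
\end{equation}

Let $q$ be an irreducible factor of the numerator or denominator of some $r_\eta$, and let $e(\eta)$ be the order of $r_\eta$ along $q=0$. Then $e$ is additive, so it extends to a nonzero real linear form on $\fa$. Comparing poles in \eqref{closed} shows that $q$ divides $e(\eta)\de_{\eta'}q-e(\eta')\de_\eta q$. This polynomial has lower degree than $q$, so it vanishes. Thus $q$ is a polynomial in $e$. By \eqref{scaling} the $r_\eta$ are homogeneous, so $q$ is a multiple of $e$. Since the $r_\eta$ are finite and positive on $\operatorname{int}\cC$, the form $e$ has no zero there.

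We have shown that
\[
\de_\eps h(\sigma)=c(\eps)+\sum_ic_i(\eps)\log e_i(\sigma),
\]
where $c,c_i,e_i$ are finitely many linear forms and $e_i>0$ on $\operatorname{int}\cC$. If $\sigma\pm\eps$ are interior, then $|e_i(\eps)|\le e_i(\sigma)$, and therefore
\[
h(\sigma+\eps)+h(\sigma-\eps)-2h(\sigma)=\sum_ic_i(\eps)\int_0^1\log\frac{e_i(\sigma+t\eps)}{e_i(\sigma-t\eps)}\,dt\le C_0|\eps| .
\]
The inequality extends to the boundary, because $h(\sigma+t\rho)\to h(\sigma)$ as $t\downarrow0$ for all $\sigma\in\cC$. As $|f_\sigma|^2=|f_{\sigma+\eps}||f_{\sigma-\eps}|$, it gives
$\delta(\sigma+\eps,y)+\delta(\sigma-\eps,y)\le2\delta(\sigma,y)+C_0|\eps|$.
\end{proof}

\section{Concentration near an orbit}

For a face $\cF$ of $\cC$, let $U_\cF$ be the connected subgroup of $U$ which contains $T$ and whose roots are those orthogonal to $\cF$. If $\nu\in\cF$, then $|f_\nu|$ is $U_\cF$-invariant.

\subsection{Multiplication by a function on $M$}

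\begin{lemma}\label{mult}
Let $F\in\bC[M]$ be a highest weight vector for $U_\cF$, of weight $\gamma$. There is an integer $q\ge2$ with the following property. Let $\nu$ run through a sequence in $q(\Gamma\cap\cF)$ such that $\lan\nu,\alpha\ran\to\infty$ for every positive root $\alpha$ not orthogonal to $\cF$. Then
\[
\|Ff_\nu-g\|=o(\|f_\nu\|),
\]
where $g\in\cR$ is either zero or a highest weight vector for $U$ of weight $\nu+\gamma$.
\end{lemma}

\begin{proof}
Let $W$ be the $U$-module generated by $F$, and let $v$ be a highest weight vector of $\cR_\nu$ of Hilbert norm $|v|=1$. Decompose $\xi=F\otimes v\in W\otimes\cR_\nu$ into isotypic components $\xi_\beta$ of highest weight $\nu+\beta$. Here $\beta$ is a weight of $W$ and $\beta-\gamma$ is a sum of positive roots. Choose $q$ larger than the heights of all these sums.

Suppose that $\beta\ne\gamma$ and that $\beta-\gamma$ involves only roots of $U_\cF$. Then $\xi_\beta$ is killed by the positive root vectors of $U_\cF$, because $\xi$ is. It is killed by the other positive root vectors for reasons of weight. Since its weight is not $\nu+\beta$, it is zero. For all other $\beta\ne\gamma$ we have $\lan\nu,\beta-\gamma\ran\to\infty$.

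Let $c(\cdot)$ be the quadratic polynomial giving the eigenvalue of the Casimir operator. With the usual normalization of the root vectors $Z_\alpha$,
\[
\sum_\beta\big(c(\nu+\beta)-c(\nu+\gamma)\big)|\xi_\beta|^2=2\sum_{\alpha>0}|Z_\alpha\xi|^2=2\sum_{\alpha>0}|Z_\alpha F|^2 .
\]
The coefficient on the left is $2\lan\nu,\beta-\gamma\ran+O(1)$. Hence $\xi-\xi_\gamma\to0$. In an orthonormal weight basis $F_i$ of $W$, write $\xi-\xi_\gamma=\sum F_i\otimes v_i$. Then $|v_i|\to0$, and the weight of $v_i$ lies below $\nu$ by a height less than $q$. We take for $g$ the image of $\xi_\gamma$ under multiplication. It remains to prove that $\|v_i\|\le C|v_i|\,\|v\|$.

Schur's relations give $v_i=\dim\cR_\nu\int_U\lan v_i,uv\ran\,uv\,du$, and the norm $\|\cdot\|$ is $U$-invariant. So it is enough to show that
\begin{equation}\label{L1}
\int_U|\lan v_i,uv\ran|\,du\le C\,|v_i|/\dim\cR_\nu .
\end{equation}
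Write $\nu=q\sigma$ and embed $\cR_\nu$ in $\cR_\sigma^{\otimes q}$, with $v=v_0^{\otimes q}$. In a product basis of weight vectors, every tensor occurring in $v_i$ has a factor $v_0$. Thus $v_i$ is an orthogonal sum of $q$ vectors, each of the form $v_0\otimes v'$ after a permutation of the factors. By the Cauchy--Schwarz inequality and Schur's relations, each contributes to \eqref{L1} at most $|v_i|(\dim\cR_\sigma\dim\cR_{(q-1)\sigma})^{-1/2}$. Weyl's dimension formula now gives \eqref{L1}.
\end{proof}

\subsection{The orbit attached to a sequence}
Consider a sequence $(\mu,\tau)$ with $\mu\in\Gamma$ and $\tau\to\infty$. Along a subsequence, each wall is either \emph{near}, meaning $\theta(\mu)=O(\log\tau)$, or \emph{far}, meaning $\theta(\mu)\gg\log\tau$. Choose $s$ with
\[
s\gg\log\tau,\qquad s\ll\theta(\mu)\ \text{ for every far wall }\theta .
\]
Let $\fa_\cF$ be the common kernel of the near walls, let $\cF=\cC\cap\fa_\cF$, and let $\nu$ be the orthogonal projection of $\mu$ on $\fa_\cF$. Then $|\mu-\nu|=O(\log\tau)$. The far walls are positive at $\nu$, so $\nu\in\cF$ and $\cF$ spans $\fa_\cF$.

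\begin{proposition}\label{conc}
Along a subsequence there are sets $\Omega=\Omega_k\subset Y$ and a $U_\cF$-orbit $\cO\subset M$ with the following properties.
\begin{enumerate}[\rm(a)]
\item If $\sigma\in\cC$ and $|\sigma-\mu|\le s$, then $|f_\sigma|w\le e^{-s}\|f_\sigma\|$ outside $\Omega$.
\item The sets $\Omega$ are $U_\cF$-invariant, and their projections to $M$ converge to $\cO$.
\item Let $F\in\bC[M]$ be a highest weight vector for $U_\cF$, of weight $\gamma$, not identically zero on $\cO$. Then $\gamma\in\Lambda$, and $\theta(\gamma)\ge0$ for all near walls. Moreover $f_\gamma$ is regular on $\Omega$, and there are constants $c_k\ne0$ such that $\sup_\Omega|c_kf_\gamma-F|\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Omega=\{y:\delta(\nu,y)\le(2C_0+2)s\}$. This set is nonempty and $U_\cF$-invariant. If $\sigma$ is as in (a), all walls are nonnegative at $2\sigma-\nu$. Proposition \ref{harnack} gives $\delta(\nu,y)\le2\delta(\sigma,y)+2C_0s$, and (a) follows.

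Let $F$, $\gamma$, $q$ be as in Lemma \ref{mult}. Choose $\nu'\in q(\Lambda\cap\fa_\cF)$ at bounded distance from $\nu/s$. The far walls tend to infinity at $\nu/s$. Hence $\nu'$ and $2\nu/s-\nu'$ lie in $\cF$. Also $\nu'-\eta$ eventually lies in $\cF$ for each fixed $\eta\in\cF$, so Lemma \ref{mult} applies to $\nu'$.

For $y=(m,\zeta)\in\Omega$ put $y'=(m,\zeta/\sqrt s)$. By \eqref{scaling}, $\delta(\nu/s,y')\le C$. Proposition \ref{harnack} then gives $\delta(\nu',y')\le C$. We may therefore divide the estimate of Lemma \ref{mult} by $(f_{\nu'}w)(y')$, and obtain
\begin{equation}\label{quotient}
F(m)=g(y')/f_{\nu'}(y')+o(1)\qquad\text{uniformly for }y\in\Omega .
\end{equation}

If $F$ is $U_\cF$-invariant, the quotient in \eqref{quotient} is constant. Such functions separate the $U_\cF$-orbits in $M$. Choose a point in each $\Omega_k$, pass to a subsequence along which the $M$-components converge, and let $\cO$ be the orbit of the limit. Then (b) holds.

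If $F$ is as in (c), then \eqref{quotient} and (b) force $g\ne0$. So $\nu'+\gamma\in\Gamma$, which gives the assertions on $\gamma$. By homogeneity in $\zeta$, the quotient is a constant multiple of $f_\gamma(y)$.
\end{proof}

Every highest weight vector for $U_\cF$ in $C(\cO)$ is the restriction of a function $F$ as in (c), because $\bC[M]$ is dense in $C(M)$.

Suppose that $F_1,\dots,F_r$ are such functions, of weights $\gamma_i$, with $|F_i|\le1$ on $\cO$. Let $a_i$ be multiples of $f_{\gamma_i}$ with $\sup_\Omega|a_i-F_i|\to0$. For $j\in\bN^r$ with $|j|\ll s$, the weight $\mu+\sum j_i\gamma_i$ lies in $\Gamma$, and $a^jf_\mu$ is a multiple of its highest weight function. By (a) its peaks lie in $\Omega$. Therefore
\begin{equation}\label{shift}
\|a^jf_\mu\|\le\sup_\Omega|a^j|\,\|f_\mu\|\le2^{|j|}\|f_\mu\|,\qquad
\sup_{Y\setminus\Omega}|a^jf_\mu|w\le e^{-s/2}\|f_\mu\| .
\end{equation}

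We call $\cO$ \emph{toral} if the derived group of $U_\cF$ acts trivially on it. In that case $\cO=Tx$ for each $x\in\cO$, and every $\gamma\in\Lambda_x$ is the weight of a function $F$ as in (c), with $F(x)=1$ and $|F|=1$ on $\cO$. Applying (c) to $\pm\gamma$ we get
\begin{equation}\label{inclusion}
\Lambda_x\subset\Lambda\cap\fa_\cF .
\end{equation}
For these functions \eqref{shift} holds for all $j\in\bZ^r$ with $|j|\ll s$.

We also need an inequality of Remez type.

\begin{lemma}\label{remez}
Let $\sigma\in\Gamma$ with $|\sigma-\mu|=O(\log\tau)$. For every linear functional $\chi$ on $\cR$ and every ball $B\subset U_\cF$ of radius $\eps\le1/2$,
\[
\sup_{u\in B}|\chi(uf_\sigma)|\ge\eps^{C\log\tau}\max_{u\in U_\cF}|\chi(uf_\sigma)| .
\]
\end{lemma}

\begin{proof}
Normalize the maximum to be $1$. Join the centre $u_0$ of $B$ to a maximum point by a geodesic $u_0\exp(tZ)$, with $|Z|=1$. The form $\nu$ extends to a character of the Lie algebra of $U_\cF$. The weights of the $U_\cF$-module generated by $f_\sigma$ lie within $|\sigma-\nu|$ of $\nu$. Hence $e^{-t\nu(Z)}\chi(u_0\exp(tZ)f_\sigma)$ is entire in $t$, of exponential type $O(\log\tau)$, and bounded by $1$ on $\bR$. On a fixed large disc it is bounded by $\tau^C$. In this disc, the harmonic measure of the slit $[-\eps,\eps]$ at the maximum point is at least $c/\log(1/\eps)$. The two-constants theorem gives the result.
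\end{proof}

\section{Necessity of slow decrease}

We first show how suitable elements of $\cR$ prevent solvability. Then we construct such elements from a degenerate sequence.

\begin{proposition}\label{lift}
Let $S\subset M$ be compact and $\tau\to\infty$. Let $g=\sum_{|\sigma|\le2\tau}g_\sigma$, with $g_\sigma\in\cR_\sigma$ and $\|g\|=1$. Assume that $\sum p^*(\sigma)\|g_\sigma\|$ is negligible, and that $gw$ is uniformly negligible on $(M\setminus S')\times V$ for each neighbourhood $S'$ of $S$. Then, for $\ell_0\in O$, the operator $P$ is not solvable on any neighbourhood of $\{e\}\times g_{\ell_0}S$.
\end{proposition}

\begin{proof}
The degree of $g$ in $\zeta$ is $O(\tau)$, so $|g|w\le e^{-|\zeta|^2/4}$ for $|\zeta|\ge\tau$. Use Bernstein's inequality along $U$, and Cauchy's estimates in $\zeta$ on discs of radius $(1+|\zeta|)^{-1}$. They show that the derivatives of $gw$ of order $j$ are $O(\tau^{C_1j})$, for some $C_1\ge1$ independent of $j$.

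Put $R=\tau^{12C_1}$. Fix $\chi\in C_c^\infty(\bR^d)$ of integral one, and define
\[
\ph=\int\chi(t)\,u_{R\ell(t),g}\,dt,\qquad\ell(t)=\ell_0+R^{-2/3}t .
\]
We work in the region $|v|,|z|\le1$. There each derivative of $\ph$ is moderate. The functions in $\cE$ are semialgebraic, so $|p(R\ell(t),\sigma)|\le R^Cp^*(\sigma)$. Hence $P^*\ph$ is negligible.

Let $D(v,z)=\nabla_\ell\Theta(\ell_0;v,z)$. Taylor's formula for $\Theta$ gives
\[
\ph=e^{iR\Theta(\ell_0;v,z)}\int\chi(t)\,e^{iR^{1/3}t\cdot D(v,z)}\,b(t)\,dt,
\]
\[
b(t)=e^{iO(R^{-1/3})}\,(gw)\big(g_{\ell(t)}^{-1}m,\sqrt R\,E_{\ell(t)}v\big).
\]
Since $R^{-1/6}\tau^{C_1}\to0$, each $t$-derivative of $b$ of positive order tends uniformly to zero.

The linear map $(v,z)\mapsto(E_{\ell_0}v,D(v,z))$ is injective. Indeed $E_{\ell_0}v$ and the derivatives of $\Theta$ in $\omega$ determine $v$, and then the derivatives in $\la$ determine $z$. So, outside a fixed neighbourhood of $\{e\}\times g_{\ell_0}S$, one of the quantities
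\[
\operatorname{dist}(m,g_{\ell_0}S),\qquad|E_{\ell_0}v|,\qquad|D(v,z)|
\]
is bounded below. In the first two cases $b$ is negligible. In the third we integrate by parts in $t$. Thus $\ph$ is negligible outside every such neighbourhood.

On the other hand, let $|g|w=1$ at $(m_1,\zeta_1)$, so that $|\zeta_1|\le\tau$. Take $m=g_{\ell_0}m_1$, $z=0$, and $v\in V_{\la_0}$ with $\sqrt RE_{\ell_0}v=\zeta_1$. At this point $R^{1/3}D(v,z)\to0$, hence $|\ph|\to1$. Since $\nabla\ph$ is moderate, the $L^2$ norm of $\ph$ near this point is at least $\tau^{-C}$.

Suppose that $P$ is solvable on a neighbourhood $W$ of $\{e\}\times g_{\ell_0}S$. Let $\psi$ be $\ph$ times a fixed cutoff, supported in $W$ and in our region, and equal to $1$ near that set. By \cite[Lemma 6.1.2]{Ho}, solvability implies an inequality $|\lan f,\psi\ran|\le C\|f\|_{C^n}\|P^*\psi\|_{C^n}$ for test functions supported in a fixed compact subset of $W$. A negligible function whose derivatives are all moderate has negligible derivatives, by interpolation. So $\|P^*\psi\|_{C^n}$ is negligible. Taking $f=\psi$ gives a contradiction.
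\end{proof}

\begin{proposition}\label{necessity}
If a degenerate sequence exists, then $P$ is not locally solvable.
\end{proposition}

\begin{proof}
Let $(\mu,\tau)$ be degenerate at $x$, and apply Proposition \ref{conc}. By (D2), $\mu$ can move in $\Gamma$ by any multiple of $\log\tau$ in both directions along $\Lambda_x$. So the near walls vanish on $\Lambda_x$, that is, $\Lambda_x\subset\fa_\cF$. Let $y$ be the peaks of $\sigma=\mu+\lceil\log\tau\rceil\rho$ given by (D1). They lie in $\Omega$, so $x\in\cO$.

\smallskip
\emph{The orbit $\cO$ is toral.} Let $F$ and $\gamma$ be as in Proposition \ref{conc}(c). We claim that $F(x)\ne0$. Fix a ball of elements $u\in U_\cF$ on which $|F(u^{-1}x)|$ is bounded below. Apply Lemma \ref{remez} to this ball and to evaluation at $y$. It gives points $y'\in\Omega$ at which $|F|$ is bounded below and $\delta(\sigma,y')\le C\log\tau$.

Take $t=c\log\tau$, with $c>0$ so small that $\rho\pm c\gamma\in\cC$. Then $\sigma\pm t\gamma\in\cC$, and Proposition \ref{harnack} gives $\delta(\sigma+t\gamma,y)\le C\log\tau$. Consequently
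\[
\tau^{-C}\|f_\sigma\|\,|f_\gamma(y')|^t\le\|f_{\sigma+t\gamma}\|\le\tau^C\|f_\sigma\|\,|f_\gamma(y)|^t .
\]
So $|f_\gamma(y')|\le C|f_\gamma(y)|$, and the claim follows from Proposition \ref{conc}(c).

The claim implies that $\gamma\in\Lambda_x\subset\fa_\cF$, so $\gamma$ is orthogonal to the roots of $U_\cF$. Every irreducible submodule of $C(\cO)$ is therefore one-dimensional, and $\cO$ is toral.

\smallskip
\emph{Localization on the torus.} Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Lambda_x$, and take $F_i$, $a_i$ as in \eqref{shift}, with $F_i(x)=1$. The $F_i$ are unimodular on $\cO$, and $x$ is the only point of $\cO$ where all of them equal $1$. The set of peaks of $\mu$ is $T$-invariant and contained in $\Omega$. So we can choose peaks $y_1$ of $\mu$ whose $M$-components tend to $x$. After multiplying $a_i$ by $1+o(1)$, we have $a_i(y_1)=1$.

By (D2) there are $A_k\to\infty$ such that $p^*(\mu+\gamma)\le\tau^{-A_k}$ for $\gamma\in\Lambda_x$ with $|\gamma|\le A_k\log\tau$. Choose integers $n$ with $\log\tau\ll n\ll\min(s,A_k\log\tau,\tau)$, and put
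\[
g=\frac{f_\mu}{\|f_\mu\|}\prod_{i=1}^r\Big(\frac{2+a_i+a_i^{-1}}4\Big)^n .
\]
This is a convex combination of the functions $a^jf_\mu/\|f_\mu\|$ with $|j_i|\le n$. By \eqref{shift}, $\sum p^*(\sigma)\|g_\sigma\|\le2^{rn}\tau^{-A_k}$, which is negligible. Also $gw$ is negligible outside $\Omega$. On the part of $\Omega$ lying over the complement of a fixed neighbourhood of $x$, we have $|g|w\le(1-c)^n$ for some $c>0$, which is negligible as well. Evaluation at $y_1$ gives $\|g\|\ge1$.

Proposition \ref{lift} now applies to $g/\|g\|$ with $S=\{x\}$. Since $X$ is homogeneous, $P$ is not locally solvable.
\end{proof}

\section{Sufficiency and conclusion}

Here we go in the opposite direction. From the absence of a fundamental solution we obtain approximate solutions of $P^*\ph=0$, then measures on $Y$, and finally a degenerate sequence.

\subsection{Approximate solutions and their coefficients}

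\begin{lemma}\label{quasi}
Suppose that $P$ has no fundamental solution on any of the open sets $W_k\ni o$. Along a subsequence there are $\tau_k\to\infty$ and $\ph_k\in C_c^\infty(X)$, supported within distance $o(1)$ of $W_k$, such that
\begin{equation}\label{qm}
\|\ph\|_2=1,\qquad\lan\Delta\ph,\ph\ran\le\tau^2,\qquad\|P^*\ph\|_2\ \text{ is negligible}.
\end{equation}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is $\psi\in C_c^\infty(W_k)$ with $|\psi(o)|>k\|(1+\Delta)^kP^*\psi\|_2$. For $R=1,2,4,\dots$, let $\psi_R$ be its spectral component where $R\le(1+\Delta)^{1/2}<2R$. Put $b=\dim X+2$. Choose $R=R_k$ maximizing $R^b\|\psi_R\|_2$, and normalize this maximum to be $1$. Then $|\psi(o)|$ and $\|(1+\Delta)^{1/2}\psi\|_2$ are bounded, and so $\|(1+\Delta)^kP^*\psi\|_2\le C/k$.

If $R_k$ is bounded, take $\ph=\psi/\|\psi\|_2$ and $\tau=\log k$.

If $R_k\to\infty$, let $n=\lfloor\log R\rfloor$ and $\psi'=\sin^{2n}(\sqrt\Delta/R)\psi$. By finite propagation speed, the support grows by at most $2n/R$. Since $\sin^2\ge1/5$ on $[1/2,2]$, we have $\|\psi'\|_2\ge R^{-b-2}$. The operator $P^*$ commutes with the wave propagator. Splitting the spectrum at $\Delta=R$, we get $\|P^*\psi'\|_2\le C(R^{-n}+R^{-k})$. Take $\ph=\psi'/\|\psi'\|_2$ and $\tau=R^{b+3}$.
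\end{proof}

\begin{lemma}\label{sublevel}
Let $\cE$ be a finite-dimensional normed space of Nash functions on $O$. There is $C$ such that, for large $t$ and all $c\in\cE$ of norm one, the set $\{\ell\in O:|\ell|<t,\ |c(\ell)|<t^{-C}\}$ has measure at most $C/t$.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. Let $r=t^{-d}$. Consider the minimum of $\max_{|\ell-\ell'|\le r}|c(\ell)|$ over all $c$ of norm one and all $|\ell'|\le t$ at distance at least $2r$ from $\bR^d\setminus O$. It is positive, by compactness and analyticity. It is also semialgebraic in $t$, so it exceeds $t^{-C}$ for some $C$. The set in the statement thus contains no ball of radius $2r$, and lies within $2r$ of its boundary. This boundary is contained in an algebraic hypersurface of bounded degree. By \cite{Wo}, the $2r$-neighbourhood of such a hypersurface has measure $O(rt^{d-1})$ in a ball of radius $t$.
\end{proof}

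\begin{proposition}\label{coefficient}
Let $\ph_k$ satisfy \eqref{qm} and be supported in a fixed bounded set. Along a subsequence there are a series, points $\ell_k\in O$, moderate weights $\mu_k\in\Gamma$ and elements $g_k\in G$ such that
\[
|\lan g\,u_{\ell,f_\mu},\ph\ran|\ge\tau^{-C}\|f_\mu\|,\qquad
|p(\ell,\sigma)|\ge(\tau+|\sigma|)^{-C}p^*(\sigma)\quad\text{for all }\sigma\in\Gamma .
\]
\end{proposition}

\begin{proof}
Let $\Phi_{\ell,\mu}$ be the spherical function with the same eigenvalues as $u_{\ell,f_\mu}$, and let $Q_{\ell,\mu}$ be the Hermitian form with kernel $\Phi_{\ell,\mu}(g'^{-1}g)$. Up to a constant factor,
\begin{equation}\label{planch}
\|\ph\|_2^2=\sum_O\int_O\sum_{\mu\in\Gamma}Q_{\ell,\mu}(\ph)\,\dim\cR_\mu\,\Pf(\la)\,d\ell,\qquad Q_{\ell,\mu}\ge0 .
\end{equation}
To see this, apply the Plancherel formula of $N$ and decompose $L^2(M)\otimes\cH_\la$ into the copies of the $\cR_\mu$. The term indexed by $(\ell,\mu)$ has kernel $\sum_f\lan\pi_\ell(n)f(m),\pi_\ell(n')f(m')\ran$, where $f$ runs through an orthonormal basis of that copy. Now average the identity over the $L$-translates of $\ph$. The kernel becomes a $G$-invariant joint eigenfunction, with value $\dim\cR_\mu$ on the diagonal. This gives \eqref{planch}. The same formula holds for $\lan\Delta\ph,\ph\ran$, with the symbol of $\Delta$ inserted.

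By the mean value property, $\Phi_{\ell,\mu}$ is the $K$-average of $u_{\ell,f_\mu}$ about a point of maximum modulus, divided by the value there. Hence
\begin{equation}\label{Qbound}
Q_{\ell,\mu}(\ph)\le\|\ph\|_1\,\sup_{g\in G}\frac{|\lan g\,u_{\ell,f_\mu},\ph\ran|}{\|f_\mu\|}\le\|\ph\|_1^2\le C .
\end{equation}

At least half of \eqref{planch} comes from the pairs $(\ell,\mu)$ at which the symbol of $\Delta$ is at most $2\tau^2$. We keep only these pairs. On a monomial of multidegree $\alpha$ in the Fock space, $\Delta$ acts as
\begin{equation}\label{osc}
|\ell|^2+\sum_j(2\alpha_j+1)\la_j+\Delta_M .
\end{equation}
So $|\ell|\le2\tau$, and each $\alpha_j$ takes at most $2\tau^2/\la_j$ values. It follows that $\Pf(\la)\sum_\mu\dim\cR_\mu\le\tau^C$, uniformly in $\ell$. By \eqref{Qbound}, there is $C_2$ such that removing any set of parameters $\ell$ of measure $\tau^{-C_2}$ leaves at least a quarter of \eqref{planch}.

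Apply Lemma \ref{sublevel} to each nonzero $p(\cdot,\sigma)$, normalized, with $t=(\tau+|\sigma|)^{C_3}$. Apply it also to $\Pf$, with $t=\tau^{C_3}$. For large $C_3$ the exceptional sets have total measure less than $\tau^{-C_2}$, and we remove them. For the remaining $\ell$ the second inequality of the statement holds, and $\Pf(\la)\ge\tau^{-C}$. So each $\la_j\ge\tau^{-C}$, and \eqref{osc} shows that $\mu$ is moderate. Finally $Q_{\ell,\mu}(\ph)\ge\tau^{-C}$ for one of the remaining pairs, and \eqref{Qbound} gives the first inequality.
\end{proof}

\subsection{Moving away from the walls}
Fix a series. A \emph{packet} is a sequence $(\mu,\tau,\kappa)$ with the following properties:
\begin{itemize}
\item $\mu\in\Gamma$, $|\mu|\le\tau\to\infty$, and each wall is near or far;
\item $\kappa$ is a complex measure on $Y$ of total variation at most $1$, and the projections of the supports to $M$ shrink to a point $x$;
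\item $|\kappa(f_\mu w)|\ge\tau^{-1}\|f_\mu\|$;
\item for some $C$ and some negligible $\eps_k$,
\begin{equation}\label{packet}
p^*(\sigma)\,|\kappa(fw)|\le\eps_k(1+|\sigma|)^C\|f\|\qquad(\sigma\in\Gamma,\ f\in\cR_\sigma).
\end{equation}
\end{itemize}
Note that \eqref{packet} is preserved when $\kappa$ is translated by elements of $U$.

\begin{lemma}\label{exists}
If $P$ has no fundamental solution near $o$, then some series has a packet.
\end{lemma}

\begin{proof}
Apply Lemma \ref{quasi} to the balls of radius $1/k$, and then Proposition \ref{coefficient}. Let $\kappa$ be the image of the measure $e^{i\Theta}\,\overline{g^{-1}\ph}\,dx$ under the map $(v,z,m)\mapsto(g_\ell^{-1}m,E_\ell v)$. Then $\kappa(fw)=\lan g\,u_{\ell,f},\ph\ran$. For $f\in\cR_\sigma$ this gives $|p(\ell,\sigma)\kappa(fw)|\le\|P^*\ph\|_1\|f\|$. Replace $\tau$ by a fixed power and pass to a subsequence.
\end{proof}

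We apply Proposition \ref{conc} to packets. The point $x$ belongs to $\cO$, for otherwise the support of $\kappa$ would miss $\Omega$, and we would have $\tau^{-1}\le e^{-s}$.

\begin{lemma}\label{toral}
If a packet has the largest number of far walls among all packets of its series, then its orbit $\cO$ is toral.
\end{lemma}

\begin{proof}
Suppose that $\cO$ is not toral. Then there is $F$ as in Proposition \ref{conc}(c) whose weight $\gamma$ is not orthogonal to all roots of $U_\cF$. So $\gamma\notin\fa_\cF$, and $\theta_0(\gamma)>0$ for some near wall $\theta_0$. Normalize $F$ so that $\max_\cO|F|=1=F(u_0x)$, with $u_0\in U_\cF$. Let $a=c_kf_\gamma$.

Let $q=q_k$ be integers tending slowly to infinity. By Lemma \ref{remez} we can translate $\kappa$ by an element of $U_\cF$ within $q^{-2}$ of $u_0$, so that the new measure $\kappa'$ satisfies
\[
|\kappa'(f_\mu w)|\ge e^{-n}\|f_\mu\|,\qquad n=\lceil C\log q\,\log\tau\rceil .
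\]
We choose $q$ to grow so slowly that the following hold:
\begin{itemize}
\item $qn\ll\min(s,\tau)$, and $\eps_k$ is negligible with respect to $e^n$;
\item $|a|\le1+q^{-2}$ on $\Omega$, and $|a-1|\le Cq^{-2}$ on $\Omega\cap\operatorname{supp}\kappa'$.
\end{itemize}
Then $b=a^q$ tends uniformly to $1$ on $\Omega\cap\operatorname{supp}\kappa'$. Truncate the expansion
\[
1=b^n\sum_{i\ge0}\binom{n+i-1}{i}(1-b)^i
\]
at $i=n$. The binomial coefficient is at most $2^{n+i}$, so on that set
\[
1=\sum_{j=n}^{2n}c_j'\,b^j+O(e^{-2n}),\qquad\sum_j|c_j'|\le2\cdot8^n .
\]
Multiply by $f_\mu w$ and integrate against $\kappa'$. By \eqref{shift}, the complement of $\Omega$ contributes $O(8^ne^{-s/2})\|f_\mu\|$, and $\|b^jf_\mu\|\le e^n\|f_\mu\|$. Hence, for some $j\in[n,2n]$,
\[
|\kappa'(b^jf_\mu w)|\ge e^{-4n}\|f_\mu\|\ge e^{-5n}\|b^jf_\mu\| .
\]

Put $\mu'=\mu+jq\gamma$ and $\tau'=e^{5n}$. A subsequence of $(\mu',\tau',\kappa')$ is a packet. The old far walls remain far, because $qn\ll s$. Moreover $\theta_0(\mu')\ge nq\,\theta_0(\gamma)\gg\log\tau'$, so $\theta_0$ is now far. This contradicts maximality.
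\end{proof}

\begin{proposition}\label{sufficiency}
If $P$ has no fundamental solution near $o$, then a degenerate sequence exists.
\end{proposition}

\begin{proof}
By Lemmas \ref{exists} and \ref{toral} there is a packet with toral orbit $\cO=Tx$. We show that $(\mu,\tau)$ is degenerate at $x$. The peaks of $\mu+\lceil\log\tau\rceil\rho$ form a $T$-invariant subset of $\Omega$, and this gives (D1). By \eqref{inclusion} the weights in (D2) lie in $\Gamma$. It remains to estimate the symbol on them.

Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Lambda_x$, and take $a_i$ as in \eqref{shift}, with $F_i(x)=1$. Then $a_i\to1$ uniformly on $\Omega\cap\operatorname{supp}\kappa$. For $z\in\bC^r$ and $\ell\in O'$ put
\[
H(z)=\frac1{\|f_\mu\|}\int_\Omega a^zf_\mu w\,d\kappa,\qquad Q(z)=p\Big(\ell,\mu+\sum z_i\gamma_i\Big).
\]
The function $H$ is entire, and $|H(0)|\ge1/(2\tau)$. The polynomial $Q$ has bounded degree, and the norm $|Q|$ of its coefficient vector is moderate. We must prove that $|Q|$ is negligible, uniformly in $\ell$.

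Let $n=\lceil3\log\tau\rceil$. By \eqref{packet} and \eqref{shift}, $Q(j)H(j)$ is uniformly negligible for $j\in\bN^r$ with $|j|\le n$. For $|z_i|\le1$, the coefficients of Newton's series $a^z=\sum_\alpha\binom z\alpha(a-1)^\alpha$ have modulus at most $1$. Truncating at degree $n$ gives, on the polydisc $|a_i-1|\le1/4$,
\[
a^z=\sum_{|j|\le n}c_j(z)\,a^j+O(2^{-n}),\qquad\sum_j|c_j(z)|\le C^n .
\]
Apply the operator $Q(a_1\de_{a_1},\dots,a_r\de_{a_r})$. By Cauchy's estimates, for $|a_i-1|\le1/8$,
\[
Q(z)\,a^z=\sum_{|j|\le n}c_j(z)\,Q(j)\,a^j+O(2^{-n}|Q|).
\]
We integrate this identity as in the definition of $H$. Since $C^n$ is moderate and $2^{-n}\le\tau^{-2}$, we obtain
\[
\sup_{|z_i|\le1}|Q(z)H(z)|\le\eps_k'+C\tau^{-2}|Q|,
\]
with $\eps_k'$ negligible. On the other hand, the supremum is at least $c\,|Q|\,|H(0)|$. This is Malgrange's inequality, which follows by averaging $\log|QH|$ over the torus $|z_i|=1$. Therefore $|Q|\le C\tau\eps_k'$, and (D2) holds.
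\end{proof}

\subsection{Conclusion of the proofs}
If $E$ is a fundamental solution on the ball of radius $2r$ about $o$, then $u=\int_Gf(go)\,gE\,dg$ solves $Pu=f$ on the ball of radius $r$, for every test function $f$ supported there. This proves (ii)$\Rightarrow$(i) in both theorems.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(iii) is Proposition \ref{necessity}, and (iii)$\Rightarrow$(ii) is Proposition \ref{sufficiency}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semiglobal}]
Condition (iii) fails exactly when, in some series, there are $|\mu|\le\tau\to\infty$ with $p^*(\mu)$ negligible. In that case Proposition \ref{lift}, with $g=f_\mu/\|f_\mu\|$ and $S=M$, shows that (i) fails.

If (ii) fails on $W$, apply Lemma \ref{quasi} with $W_k=W$, and then Proposition \ref{coefficient}. We get $\tau^{-C}|p(\ell,\mu)|\le\|P^*\ph\|_1$. So $p^*(\mu)$ is negligible while $\mu$ is moderate, and (iii) fails.

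Finally, if $L=K$, then $M$ is a point and $\Lambda_x=\{0\}$. In this case (SD) is equivalent to (iii).
\end{proof}

\section{The motion groups in dimensions three and four}

The $SO_n$-central left-invariant operators on $M_n(\bR)$ are the invariant operators of the standard pair with $N=\bR^n$, $L=SO_n\times SO_n$ and $K$ the diagonal. All series have $M=SO_n$, $U=SO_{n-1}\times SO_n$ and $V=0$. The monoid $\Gamma$ is given by the branching law from $SO_n$ to $SO_{n-1}$.

Put $r=|\omega|$, and write $P$ as a polynomial in the generators used in \cite[Sect.~4]{ADR2}, where their eigenvalues are computed. For $n=3$ the weights are pairs $(j,s)\in\bZ^2$, the walls are $j\pm s$, and
\[
p=P\big(j(j+1),\,r^2,\,sr\big).
\]
For $n=4$ the weights are triples $(a,b,j)$ with $2a,\,a+b,\,j\in\bZ$. The walls are $a+b-j$, $j+a-b$ and $j-a+b$, and
\[
p=P\Big(4a(a+1),\,4b(b+1),\,r^2,\,2\big(j(j+1)-a(a+1)-b(b+1)\big)r^2\Big).
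\]
In both cases $\Lambda$ is the full character lattice of $T$.

\begin{corollary}
Let $n=3,4$. An $SO_n$-central left-invariant operator on $M_n(\bR)$ is locally solvable if and only if its symbol does not vanish identically on any set $\{r>0,\ \theta=i\}$, with $\theta$ a wall and $i=0,1,2,\dots$. For $n=3$ this means that $P(\xi_1,\xi_2,\xi_3)$ is not divisible by any of the polynomials
\[
\big(\xi_1\xi_2-\xi_3^2-i(i+1)\xi_2\big)^2-(2i+1)^2\xi_2\xi_3^2,\qquad i=0,1,2,\dots
\]
\end{corollary}

\begin{proof}
On the double cover of $M$ we have $f_\mu=\prod_\theta\phi_\theta^{\theta(\mu)}$, up to a constant. For $n=3$ the $\phi_\theta$ are the two coordinates of the unit sphere in $\bC^2$. For $n=4$ the cover consists of triples of unit vectors in $\bC^2$ modulo $SU_2$, and the $\phi_\theta$ are the three determinants of pairs of them.

At a peak the factor with the largest exponent is bounded below. For $n=4$, if two determinants vanish, so does the third. Hence at a limit $x$ of peaks at most one $\phi_\theta$ vanishes. The squares of the others are weight vectors on $M$ which are nonzero at $x$. So $\Lambda_x$ contains a lattice of full rank in $\ker\theta$, for some wall $\theta$.

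The coefficients of the restriction of $p$ to $\{\theta=i\}$ are polynomials in $i$. If they have no common zero at a nonnegative integer, the largest of their moduli is bounded below on these integers. Translation by a vector of length $O(\tau)$ loses at most a power of $\tau$. Thus $p^*(\mu+\gamma)\ge\tau^{-C}$ for some bounded $\gamma\in\Lambda_x$, and (SD) holds.

Conversely, suppose that $p$ vanishes on $\{\theta=i\}$. Choose $\mu_k$ with $\theta(\mu_k)=i$ and the other walls equal to $k+O(1)$, and let $\tau_k=Ck$. The peaks of $\mu+\lceil\log\tau\rceil\rho$ accumulate at a maximum point $x$ of $\prod_{\theta'\ne\theta}|\phi_{\theta'}|$. For $n=3$ this point lies on a coordinate axis. For $n=4$ two of its vectors are parallel and the third is orthogonal to them. In both cases $T_x$ contains a circle, so $\Lambda_x\subset\ker\theta$ and the sequence is degenerate.

For $n=3$, the hyperplanes $j\pm s=i$ are mapped to Zariski dense subsets of the zero set of the displayed polynomial, which is irreducible. This gives the last assertion.
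\end{proof}

\end{document}
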